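\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\LE}{\mathrm G}
\newcommand{\sa}{\mathrm a}
\newcommand{\sA}{\mathrm A}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Real parts of the roots of Ehrhart polynomials]{Sharp bounds on the real parts of the roots of Ehrhart polynomials}
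\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice polytopes, Ehrhart polynomial, roots, vertical strip}
\subjclass[2020]{52B20, 52C07, 30C15}

\begin{abstract}
We determine how far the roots of the Ehrhart polynomial of a $d$-dimensional lattice polytope can be from the imaginary axis. The maximal distance is $c\,d^2+O(d)$ with $c=\log 23/(2\pi^2+2\log^2 23)$. In all large odd dimensions the maximum is attained precisely by the polytopes with $h^\star$-polynomial $1+23\,t^{(d+1)/2}$. This settles the growth problem left open by the failure of the vertical strip conjecture and answers a question of Braun and Develin. The proof rests on a divisibility property of $h^\star$-polynomials with a gap.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\mathcal P^d$ stands for the family of $d$-dimensional polytopes in $\R^d$ with vertices in $\Z^d$. By a theorem of Eug\`ene Ehrhart, each $P\in\mathcal P^d$ has a polynomial $\LE_P(z)$ of degree $d$ whose value at a positive integer $k$ is $\#(kP\cap\Z^d)$. We write it as
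\begin{equation}
 \LE_P(z)=\sum_{j=0}^d \sa_j(P)\binom{z+d-j}{d}.
\label{eq:expand}
\end{equation}
The numbers $\sa_j=\sa_j(P)$ are non-negative integers \cite{Stanley1980}, with $\sa_0=1$ and sum $d!\,\vol(P)$. They are the coefficients of the $h^\star$-polynomial $h^\star_P(t)=\sum_j\sa_jt^j$, whose degree is denoted by $\deg(P)$. For background see \cite{BR}. We put $\sa_j=0$ for $j\notin\{0,\dots,d\}$ and $\sA_i=\sa_0+\dots+\sa_i$. Takayuki Hibi \cite{Hibi1990} and Richard Stanley \cite{Stanley1991} proved, respectively, that for all $i\geq0$
\begin{equation}
 \sum_{j\geq d+1-i}\sa_j\leq \sA_i\qquad\text{and}\qquad \sA_i\leq\sum_{j\geq\deg(P)-i}\sa_j .
\label{eq:HS}
\end{equation}

Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} conjectured that all complex roots of $\LE_P$ lie in the vertical strip $-d\leq\re z\leq d-1$. This holds for $d\leq5$ \cite{BD}, but it was disproved by Akihiro Higashitani \cite{Hig} and by Hidefumi Ohsugi and Kazuki Shibata \cite{OS}. Higashitani's examples are simplices whose $h^\star$-polynomial has two terms, and his computations point to real parts of order $d^2$. The true width of the strip has remained unknown.

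On the other side, Benjamin Braun \cite{Braun} showed that the roots satisfy $|z+\frac12|\leq d(d-\frac12)$. The order $d^2$ is correct for the modulus, already on the line $\re z=-\frac12$ \cite{BHW}; see also \cite{Kolbl}. Braun's region was refined in \cite{BD,Pfeifle}. These bounds hold for every polynomial of the form \eqref{eq:expand} with non-negative real coefficients, and in this larger class the real parts reach $(\frac1{2\pi}+o(1))\,d^2$ (cf.~the end of Section 4). At the end of \cite{BD}, Braun and Mike Develin ask whether the real parts in the two classes still differ significantly in high dimensions, and whether the difference can be quantified.

To state our answer, let
\begin{equation*}
 c=\frac{\log 23}{2\,(\pi^2+\log^2 23)}=0.0795773\ldots,
\end{equation*}
and let $r_d$ be the largest real part of a root of
\begin{equation}
 \binom{z+d}{d}+23\binom{z+(d-1)/2}{d}.
\label{eq:model}
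\end{equation}

\begin{theorem} We have $r_d=c\,d^2+O(d)$, and there are constants $d_0$ and $c'<c$ such that the following holds for $d\geq d_0$ and $P\in\mathcal P^d$.
\begin{enumerate}
\item[{\rm i)}] Every root of $\LE_P$ satisfies $\re z\leq r_d$. There is a root with $\re z=r_d$ if and only if $d$ is odd and $h^\star_P(t)=1+23\,t^{(d+1)/2}$.
\item[{\rm ii)}] Every root of $\LE_P$ satisfies $\re z\geq-c'\,d^2$.
\end{enumerate}
\label{thm:main}
\end{theorem}

The case of equality does occur. The simplices
\begin{equation*}
 T_d^{(m)}=\conv\{0,\,e_1,\,e_1+e_2,\,e_2+e_3,\dots,\,e_{d-2}+e_{d-1},\,e_{d-1}+m\,e_d\}
\end{equation*}
of Ulrich Betke and Peter McMullen \cite{BM} have $h^\star$-polynomial $1+(m-1)\,t^{\lceil d/2\rceil}$ (see also \cite{HT}). So $T_d^{(24)}$ is extremal for large odd $d$, and for even $d$ it misses the bound by only $O(d)$.

\begin{corollary} The maximum of $|\re z|$ over all roots of Ehrhart polynomials of polytopes in $\mathcal P^d$ is $c\,d^2+O(d)$.
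\label{cor:strip}
\end{corollary}

In particular, the two classes compared by Braun and Develin differ asymptotically by the factor $1/(2\pi c)=2.000003\ldots$. Our proof gives no explicit $d_0$. We also do not know the best constant $c'$, which governs the shorter, negative side of the strip. It is positive, however.

\begin{example} For all large $d$ there is a simplex in $\mathcal P^d$ whose Ehrhart polynomial has a root with $\re z<-0.039\,d^2$.
\label{ex:left}
\end{example}

Our starting point is the method by which Martin Henk and Makoto Tagami \cite{HT}, following \cite{BM}, bound the coefficients of $\LE_P$. One reads the quantity of interest off \eqref{eq:expand} as a linear form in the $\sa_j$, and finds it extremal when the volume is concentrated at one index, as for $T_d^{(m)}$. For roots, linear inequalities cannot be the whole story. For odd $d$, a convex combination of the Ehrhart polynomials of $T^{(24)}_d$ and $T^{(25)}_d$ is \eqref{eq:model} with $23$ replaced by $\mathrm e^\pi=23.14\ldots$, and this polynomial has roots of real part $(\frac1{4\pi}+o(1))\,d^2$, where $\frac1{4\pi}>c$.

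The missing ingredient is illustrated by another observation in \cite{HT}. The join $P\star Q$ has dimension $\dim P+\dim Q+1$ and $h^\star$-polynomial $h^\star_P\,h^\star_Q$, and joins with $T^{(m)}_d$ violate Hibi's bound $\sa_i\geq\sa_1$ from \cite{Hibi1994}. The $h^\star$-polynomial of such a join may consist of an initial block, a long gap, and an \emph{integral} multiple of the initial block. We show that this integrality persists whenever the partial sums $\sA_i$ grow slowly.

\begin{lemma} Let $P\in\mathcal P^d$ and let $k\geq1$ satisfy $\sA_{2k}<\frac32\,\sA_k$. Then $h^\star_P=p+q$, where $p=\sum_j p_jt^j$ and $q=\sum_j q_jt^j$ have non-negative coefficients and
\begin{enumerate}
\item[{\rm i)}] $\deg p\leq 2k$, $p(1)>0$, and $q(1)/p(1)$ is an integer,
\item[{\rm ii)}] $q_j=0$ for $j\leq k$, and $\sum_{j\geq d+1-i}q_j\leq\sum_{j\leq i}q_j$ for all $i\geq0$.
\end{enumerate}
In particular, $q_j=0$ for $j\geq d+1-k$.
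\label{lem:gap}
\end{lemma}

The proof combines Stanley's argument for \eqref{eq:HS} with a version of Kneser's addition theorem for field extensions. Addition theorems were brought into Ehrhart theory by Alan Stapledon \cite{Stapledon}, and the field version was applied to scrollar invariants by Sameera Vemulapalli \cite{Vem}. The sublattices we use go back to the work of Hofscheier, Katth\"an and Nill \cite{HKN} on gaps in $h^\star$-vectors.

We can also describe the polytopes which are nearly extremal. As in \cite{BHMMV}, we regard the normalized $h^\star$-vector as a probability distribution. With $\delta_u$ denoting the unit mass at $u$, we put
\begin{equation*}
 \mu_P=\frac1{d!\,\vol(P)}\sum_{j=0}^d\sa_j\,\delta_{\frac12-\frac{j}{d+1}},\qquad
 \mu^\star=\frac1{24}\,\delta_{\frac12}+\frac{23}{24}\,\delta_0 .
\end{equation*}

\begin{corollary} Let $P_d\in\mathcal P^d$, $d\to\infty$. The largest real part of a root of $\LE_{P_d}$ is $(c+o(1))\,d^2$ if and only if $\mu_{P_d}$ converges weakly to $\mu^\star$.
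\label{cor:stability}
\end{corollary}

By the product formula this applies, for instance, to the joins $T^{(24)}_{d-e-1}\star Q$ with arbitrary $Q\in\mathcal P^{e}$ and $e=o(d)$.

Section 2 contains the proof of Lemma \ref{lem:gap}. In Section 3 we locate the zeros of the Laplace transforms of the measures allowed by that lemma. In Section 4 we return to Ehrhart polynomials and deduce Theorem \ref{thm:main}, its corollaries and Example \ref{ex:left}. From now on, $n=d+1$.

\section{Gaps in $h^\star$-polynomials}
We need two known results. Let $C\subset\R^n$ be the cone over $P\times\{1\}$. Let $R=\C[C\cap\Z^n]$, graded by the last coordinate, which we call the height, and let $I\subset R$ be spanned by the monomials from the interior of $C$. Then $R$ is Cohen--Macaulay and $I$ is its canonical module \cite[Theorem 6.3.5]{BH}. Moreover, $R$ has a system of parameters $\theta_1,\dots,\theta_n$ of degree one. Thus $R$ and $I$ are free graded modules over $S=\C[\theta_1,\dots,\theta_n]$. A homogeneous basis of $R$ has $\sa_j$ elements of degree $j$, and by Ehrhart reciprocity a homogeneous basis of $I$ has $\sa_j$ elements of degree $n-j$.

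The second result is due to Hou, Leung and Xiang \cite{HLX}. Let $\K\subset\LL$ be a finite separable field extension and let $U,W\subset\LL$ be non-zero $\K$-subspaces. Denote by $UW$ the span of their products, and let $\FF=\{x\in\LL: x\,UW\subset UW\}$, which is an intermediate field. Then
\begin{equation}
 \dim_\K UW\geq\dim_\K U+\dim_\K W-\dim_\K\FF .
\label{eq:kneser}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $\Lambda\subset\Z^n$ be generated by the lattice points of $C$ of height at most $k$. It contains all lattice points of $P\times\{1\}$, so it has finite index $N$, and $P$ is a lattice polytope with respect to $\Lambda$. Let $p$ be the corresponding $h^\star$-polynomial, and let $q=h^\star_P-p$. Comparing volumes we get $h^\star_P(1)=N\,p(1)$, that is, $q(1)=(N-1)\,p(1)$.

We write $R=R'\oplus R''$ and $I=I'\oplus I''$, where $R'$ and $I'$ are spanned by the monomials with exponent in $\Lambda$, and $R''$ and $I''$ by the remaining ones. Since $S\subset R'$, all four summands are graded $S$-modules, and hence free. The Hilbert series show that a basis of $R''$ has $q_j$ elements of degree $j$, and that a basis of $I''$ has $q_j$ elements of degree $n-j$. So $q_j\geq0$, and $q_j=0$ for $j\leq k$ because $R''$ vanishes in these degrees. The basis elements of $I''$ of degree at most $i$ are independent over $S$ and lie in the span of the basis elements of $R''$ of degree at most $i$. This proves ii), and $i=k$ gives the last assertion of the lemma.

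It remains to show $\deg p\leq2k$. Let $\K=\C(\theta_2/\theta_1,\dots,\theta_n/\theta_1)$. In the quotient field of $R'$, let $L_i$ be the $\K$-span of all $f/\theta_1^i$ with $f\in R'$ homogeneous of degree $i$. If $b$ runs through the basis elements of $R'$ of degree at most $i$, then the quotients $b/\theta_1^{\deg b}$ form a $\K$-basis of $L_i$. Hence
\begin{equation*}
 \dim_\K L_i=p_0+\dots+p_i,\qquad 1\in L_i\subset L_{i+1},\qquad L_iL_j\subset L_{i+j}.
\end{equation*}
So $\LL=\bigcup_iL_i$ is a domain of dimension $p(1)$ over $\K$, and therefore a field. By the definition of $\Lambda$, it is generated as a field by $L_k$.

Let $\FF$ be the field belonging to the product $L_kL_k$ as above, and let $U=L_k\FF$. Then $UU=L_kL_k$, and \eqref{eq:kneser} yields
\begin{equation*}
 2\dim_\K U-\dim_\K\FF\leq\dim_\K L_{2k}\leq\sA_{2k}<\tfrac32\,\sA_k=\tfrac32\dim_\K L_k\leq\tfrac32\dim_\K U .
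\end{equation*}
Thus $\dim_\K U<2\dim_\K\FF$. As $U$ is an $\FF$-vector space containing $1$, we get $U=\FF$. So $\FF$ contains $L_k$, whence $\FF=\LL$ and $L_{2k}\supset UU=\LL$. This means $p_0+\dots+p_{2k}=p(1)$.
\end{proof}

\section{Zeros of Laplace transforms}
For a finite Borel measure $\mu$ on $X=[-\frac12,\frac12]$ let
\begin{equation*}
 F(s,\mu)=\int \mathrm e^{su}\,\mathrm d\mu(u),\qquad s=\sigma+\ii\tau\in\C .
\end{equation*}
We call $\mu$ \emph{dominant} if $\int\kappa\,\mathrm d\mu\geq0$ for every continuous, odd, non-decreasing function $\kappa$. This is the case if $\mu([-\frac12,-v])\leq\mu([v,\frac12])$ for all $v>0$. We consider two kinds of dominant probability measures.
\begin{itemize}
\item $\cA$ consists of those with $\mu([0.3,\,0.5])\geq\frac32\,\mu((0.45,\,0.5])$.
\item $\cB_m$, for an integer $m\geq0$, consists of the measures $(\mu'+\mu'')/(m+1)$, where $\mu'$ is a probability measure on $[0.4,\,0.5]$ and $\mu''$ is a dominant measure of total mass $m$ on $[-0.45,\,0.45]$.
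\end{itemize}
Each of these sets is weakly compact, and a limit of measures from $\cB_m$ with $m\to\infty$ belongs to $\cA$. Hence $\cM=\cA\cup\bigcup_m\cB_m$ is weakly compact. The measure $\mu^\star$ lies in $\cB_{23}$ and in none of the other sets, so $\cB_{23}$ is a neighbourhood of $\mu^\star$ in $\cM$.

The function $F(s,\mu^\star)=(\mathrm e^{s/2}+23)/24$ has a simple zero at
\begin{equation*}
 s^\star=\sigma^\star+2\pi\ii,\qquad \sigma^\star=2\log23=6.27098\ldots,
\end{equation*}
and $\re(1/s^\star)=c$. The condition $\re(1/s)\geq c$ describes the disc
\begin{equation*}
 D=\{s\neq0:\sigma^2+\tau^2\leq2\rho\,\sigma\},\qquad \rho=\frac1{2c}=6.283197\ldots
\end{equation*}
For $s\in D$ we have
\begin{equation}
 |\tau|\leq\rho,\qquad \sigma\geq\rho-\sqrt{\rho^2-\tau^2}\geq c\,\tau^2 .
\label{eq:disc}
\end{equation}
The disc barely crosses the line $\tau=2\pi$. Its inequality can be written as $\tau^2-4\pi^2\leq(\sigma-\sigma^\star)(\sigma^{\star\star}-\sigma)$ with $\sigma^{\star\star}=2\rho-\sigma^\star=6.29540\ldots$. So if $s\in D$ and $\tau=2\pi+\varepsilon$ with $\varepsilon\geq0$, then $\sigma^\star\leq\sigma\leq\sigma^{\star\star}$ and
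\begin{equation}
 \varepsilon<1.2\cdot10^{-5},\qquad \varepsilon\leq\frac{\sigma-\sigma^\star}{500},\qquad \mathrm e^{\sigma/2}<23.3,\qquad |s|<8.9 .
\label{eq:cap}
\end{equation}

Given $s\in D$ with $\tau\geq\pi$, we put $\beta=1$ if $\tau<5.7$ and $\beta=\frac23$ otherwise, and we define
\begin{gather*}
 \varphi(u)=\mathrm e^{\sigma u}\sin\tau u,\qquad \psi(u)=\mathrm e^{\sigma u}\Big(\cos\tau u-\frac\sigma\tau\sin\tau u\Big),\\
 \kappa(u)=\max\{-\beta,\,\min\{\tau u,\beta\}\}.
\end{gather*}
The function $\kappa$ is odd and non-decreasing, so every dominant $\mu$ satisfies
\begin{equation}
 \im F(s,\mu)=\int\varphi\,\mathrm d\mu\geq\int(\varphi-\kappa)\,\mathrm d\mu .
\label{eq:minorant}
\end{equation}
We first collect some elementary estimates.

\begin{lemma} Let $s\in D$ with $\tau\geq\pi$.
\begin{enumerate}
\item[{\rm i)}] If $\tau\leq6$, then $\varphi>\kappa$ on $X\setminus\{0\}$.
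\item[{\rm ii)}] If $\tau>6$, then $\varphi>\kappa$ on $[-0.5,\,0.45]\setminus\{0\}$. Moreover, $\varphi-\kappa>1.5$ on $[0.3,\,0.45]$ and $\varphi-\kappa>-0.7$ on $[0.45,\,0.5]$.
\item[{\rm iii)}] If $\tau\geq2\pi$, then for $|u|\leq0.45$ and $0\leq x\leq0.1$
\begin{equation*}
 \varphi(u)-\kappa(u)\geq u^2,\qquad 1-700\,u^2\leq\psi(u)\leq1,\qquad \mathrm e^{-\sigma x}\sin\tau x\geq3x .
\end{equation*}
\end{enumerate}
\label{lem:estimates}
\end{lemma}

\begin{proof}
We write $v=\tau|u|$. For $u<0$ we have $-\varphi(u)<1$ and
\begin{equation}
 -\varphi(u)<v\,\mathrm e^{-\sigma|u|}\leq\min\{v,\ \tau/(\mathrm e\,\sigma)\}.
\label{eq:negative}
\end{equation}
If $\tau\geq5.7$, then \eqref{eq:disc} gives $\sigma>3.6$, and so $\tau/(\mathrm e\,\sigma)<\frac23$. Hence $\varphi>\kappa$ on $[-\frac12,0)$ in all cases. For $u>0$ and $v\leq1$ we use $\sigma/\tau\geq c\,\pi>0.24$ and obtain
\begin{equation}
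 \varphi(u)\geq\Big(1+\frac\sigma\tau\,v\Big)\Big(v-\frac{v^3}6\Big)>v .
\label{eq:positive}
\end{equation}
Now $\varphi$ is log-concave on $(0,\pi/\tau)$. Therefore, if $b<\pi/\tau$ and $\varphi(b)>\beta$, then $\varphi>\kappa$ on all of $(0,b]$.

For i) it suffices to check $\varphi(\frac12)>\beta$. If $\pi\leq\tau\leq5.7$, then $\varphi(\frac12)\geq\mathrm e^{c\tau^2/2}\sin(\tau/2)$. The right hand side is log-concave in $\tau$ and exceeds $1.04$ at both ends of the interval. If $5.7\leq\tau\leq6$, then $\varphi(\frac12)\geq\mathrm e^{1.8}\sin3>0.85$.

In case ii), \eqref{eq:disc} gives $\sigma>4.4$. Thus
\begin{equation*}
 \varphi(0.3)\geq\mathrm e^{1.32}\sin(0.3\,\rho)>3.5,\qquad \varphi(0.45)\geq\mathrm e^{1.98}\sin(0.45\,\rho)>2.2,
\end{equation*}
and log-concavity yields the first two claims. On $[0.45,\,0.5]$ we have $\varphi\geq0$ if $\tau\leq2\pi$, and $\varphi\geq-23.3\,\varepsilon/2$ otherwise, by \eqref{eq:cap}. This gives the third claim.

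In case iii) we have $\sigma/\tau>0.99$. If $v\leq\frac23$, then \eqref{eq:negative} and \eqref{eq:positive} give $\varphi-\kappa\geq v^2/2\geq u^2$. Let $v\geq\frac23$. For $u<0$, \eqref{eq:negative} gives $\varphi-\kappa>\frac23-0.38>0.45^2$. For $u>0$ we have $\varphi-\kappa\geq\frac29>0.45^2$ at $v=\frac23$ and at $u=0.45$, and hence in between. Next, $\psi(0)=1$ and $\psi'=-|s|^2\varphi/\tau$, while $0\leq\varphi(u)/u\leq\tau\,\mathrm e^{0.45\sigma}$. The bounds on $\psi$ follow, since $|s|^2\mathrm e^{0.45\sigma}/2<700$. Finally, $x^{-1}\mathrm e^{-\sigma x}\sin\tau x$ decreases on $(0,\,0.1]$ and exceeds $3.1$ at $x=0.1$.
\end{proof}

\begin{proposition} Let $\mu$ be a dominant probability measure, and let $s\in D$ with $\tau\geq0$ be a zero of $F(\cdot,\mu)$. Then
\begin{enumerate}
\item[{\rm i)}] $\tau>6$,
\item[{\rm ii)}] $\mu\notin\cA$,
\item[{\rm iii)}] if $\mu\in\cB_m$ for some $m$, then $\mu=\mu^\star$ and $s=s^\star$.
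\end{enumerate}
\label{prop:zeros}
\end{proposition}

\begin{proof}
If $\tau<\pi$, then $\mathrm e^{su}$ has positive real part on $X$, so $s$ is not a zero. If $\pi\leq\tau\leq6$, then \eqref{eq:minorant} and Lemma \ref{lem:estimates} i) force $\mu=\delta_0$. But $F(s,\delta_0)=1$, and i) follows.

Suppose $\mu\in\cA$, and let $w=\mu([0.3,\,0.45])$. Then $\mu((0.45,\,0.5])\leq2w$, and by \eqref{eq:minorant} and Lemma \ref{lem:estimates} ii)
\begin{equation*}
 0\geq\int_{u<0.3}(\varphi-\kappa)\,\mathrm d\mu+1.5\,w-1.4\,w .
\end{equation*}
Hence $w=0$, and again $\mu=\delta_0$, which is impossible.

Now let $\mu=(\mu'+\mu'')/(m+1)\in\cB_m$. Applying \eqref{eq:minorant} to $\mu''$ we get $\int\varphi\,\mathrm d\mu''\geq0$. If $\tau<2\pi$, then $\varphi>0$ on $[0.4,\,0.5]$, and so $\im F(s,\mu)>0$. Thus $\tau=2\pi+\varepsilon$ with $\varepsilon\geq0$, and \eqref{eq:cap} is available. We put
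\begin{equation*}
 E=\mathrm e^{\sigma/2},\qquad x=\tfrac12-u,\qquad \xi=\int x\,\mathrm d\mu' .
\end{equation*}
Since $\mathrm e^{s/2}=-E\,\mathrm e^{\ii\varepsilon/2}$, the equation $F(s,\mu)=0$ reads
\begin{equation}
 \int\mathrm e^{su}\,\mathrm d\mu''=E\int\mathrm e^{\ii\varepsilon/2-sx}\,\mathrm d\mu' .
\label{eq:balance}
\end{equation}
Taking imaginary parts and using Lemma \ref{lem:estimates} iii) we find
\begin{equation*}
 \int u^2\,\mathrm d\mu''\leq\int\varphi\,\mathrm d\mu''=E\int\mathrm e^{-\sigma x}\sin\Big(\frac\varepsilon2-\tau x\Big)\mathrm d\mu'\leq E\Big(\frac\varepsilon2-3\,\xi\Big).
\end{equation*}
Therefore
\begin{equation}
 \xi\leq\varepsilon/6,\qquad \int u^2\,\mathrm d\mu''\leq E\,\varepsilon/2<1.4\cdot10^{-4},
\label{eq:concentration}
\end{equation}
and the bounds on $\psi$ give $m-0.1\leq\int\psi\,\mathrm d\mu''\leq m$.

The integral on the right of \eqref{eq:balance} differs from $1$ by at most $\varepsilon/2+|s|\,\xi\leq2\varepsilon$. We apply to \eqref{eq:balance} the real linear form $\re-\frac\sigma\tau\im$, whose norm is $|s|/\tau<1.5$. This gives $|\int\psi\,\mathrm d\mu''-E|\leq3\,\varepsilon E$, and so
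\begin{equation}
 (1-3\varepsilon)\,E\leq m\leq(1+3\varepsilon)\,E+0.1<24 .
\label{eq:integer}
\end{equation}
Since $m$ is an integer, $m\leq23$. Hence
\begin{equation*}
 \sigma-\sigma^\star=2\log(E/23)\leq-2\log(1-3\varepsilon)\leq7\,\varepsilon\leq\tfrac7{500}\,(\sigma-\sigma^\star).
\end{equation*}
So $\varepsilon=0$ and $s=s^\star$. Now \eqref{eq:integer} gives $m=23$, and \eqref{eq:concentration} gives $\mu'=\delta_{1/2}$ and $\mu''=23\,\delta_0$.
\end{proof}

\section{Bounds on the real parts}
We start by checking that the class $\cM$ is large enough.

\begin{lemma} If $P\in\mathcal P^d$ and $n\geq20$, then $\mu_P\in\cM$.
\label{lem:class}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:HS} shows that $\mu_P$ is dominant. Let $k=\lfloor n/20\rfloor$ and $V=d!\,\vol(P)$. Then $V\mu_P((0.45,\,0.5])\leq\sA_k$ and $V\mu_P([0.3,\,0.5])\geq\sA_{2k}$. So $\mu_P\in\cA$ if $\sA_{2k}\geq\frac32\,\sA_k$.

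Otherwise we take $p$ and $q$ from Lemma \ref{lem:gap}. Let $\mu'$ and $\mu''$ have the masses $p_j/p(1)$ and $q_j/p(1)$ at the point $\frac12-\frac jn$. Then $\mu'$ is a probability measure on $[0.4,\,0.5]$. The measure $\mu''$ is dominant and has integral total mass $m$. It is supported on $[-0.45,\,0.45]$, since $q_j\ne0$ implies $k<j<n-k$. Hence $\mu_P\in\cB_m$.
\end{proof}

Next we rescale \eqref{eq:expand}. Let
\begin{equation*}
 e_n(s,u)=\prod_{i=1}^{d}\Big(1+\frac{s}{n^2}\big(i-\tfrac n2+nu\big)\Big),\qquad F_n(s,\mu)=\int e_n(s,u)\,\mathrm d\mu(u).
\end{equation*}
For $z=n^2/s$ and $u=\frac12-\frac jn$ we have $d!\binom{z+d-j}d=z^d\,e_n(s,u)$. Thus
\begin{equation}
 \LE_P(z)=\vol(P)\,z^d\,F_n(n^2/z,\,\mu_P).
\label{eq:rescale}
\end{equation}
In the same way, the polynomial \eqref{eq:model} is a constant multiple of $z^dF_n(n^2/z,\mu^\star)$. Taking logarithms we see that
\begin{equation}
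 e_n(s,u)=\mathrm e^{su}+O(1/n)
\label{eq:limit}
\end{equation}
uniformly on compact subsets of $\C^2$. By Cauchy's estimates the same holds for each derivative.

This has two consequences for a sequence of probability measures $\mu_n$, where $n$ runs through any infinite set of integers.
\begin{enumerate}
\item[(a)] If $\mu_n\to\mu$ weakly, then by Hurwitz's theorem every zero of $F(\cdot,\mu)$ is a limit of zeros of $F_n(\cdot,\mu_n)$.
\item[(b)] If $F_n(s_n,\mu_n)=0$ and $\liminf|\re(1/s_n)|\geq c$, then the $s_n$ are bounded. Every limit point $(s,\mu)$ of $(s_n,\mu_n)$ satisfies $F(s,\mu)=0$, and hence $s\neq0$ and $|\re(1/s)|\geq c$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_n(s)=24\,F_n(s,\mu^\star)$. By \eqref{eq:limit} we have $f_n(s)=\mathrm e^{s/2}+23+O(1/n)$ near $s^\star$. So for large $n$ it has exactly one zero $t_n$ in a fixed small disc around $s^\star$, and $t_n=s^\star+O(1/n)$. We claim that for large $n$, all $\mu\in\cM$ and all zeros $s$ of $F_n(\cdot,\mu)$,
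\begin{equation}
 \re(1/s)\leq\re(1/t_n),\quad\text{with equality only if }\mu=\mu^\star .
\label{eq:claim}
\end{equation}
For $\mu=\mu^\star$ this gives $r_d=n^2\re(1/t_n)=c\,d^2+O(d)$. Together with Lemma \ref{lem:class} and \eqref{eq:rescale} it also gives i). Indeed, as $\sa_0=1$, we have $\mu_P=\mu^\star$ exactly if $n$ is even and $h^\star_P=1+23\,t^{n/2}$.

Suppose that \eqref{eq:claim} fails for infinitely many $n$, and let $(s_n,\mu_n)$ be counterexamples with $\im s_n\geq0$. By (b), the compactness of $\cM$ and Proposition \ref{prop:zeros}, we have $s_n\to s^\star$ and $\mu_n\to\mu^\star$. So for large $n$ we may write $\mu_n=(\mu'+\mu'')/24\in\cB_{23}$. We take $\varphi$ and $\psi$ at the point $s^\star$ and put
\begin{equation*}
 x=\tfrac12-u,\qquad \xi=\int x\,\mathrm d\mu',\qquad \eta=\int\varphi\,\mathrm d\mu'' .
\end{equation*}
By \eqref{eq:minorant} and Lemma \ref{lem:estimates} iii) we have $\int u^2\,\mathrm d\mu''\leq\eta$. Since $\varphi(u)=2\pi u+O(u^2)$, also $\int u\,\mathrm d\mu''=O(\eta)$. Hence, by Taylor's formula, the functional
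\begin{equation*}
 \Delta(g)=\int\big(g(u)-g(\tfrac12)\big)\,\mathrm d\mu'+\int\big(g(u)-g(0)\big)\,\mathrm d\mu''
\end{equation*}
satisfies $|\Delta(g)|\leq\mathrm{const}\cdot(\xi+\eta)\,\|g\|_{C^2(X)}$ with an absolute constant.

Let $\Delta^\star=\Delta(\mathrm e^{s^\star u})$. Since $e_n(s_n,u)\to\mathrm e^{s^\star u}$ in $C^2(X)$, we get
\begin{equation*}
 0=24\,F_n(s_n,\mu_n)=f_n(s_n)+\Delta^\star+o(\xi+\eta).
\end{equation*}
On the other hand, $f_n(s_n)=(-\frac{23}2+o(1))(s_n-t_n)$. Therefore $s_n-t_n=\frac2{23}\Delta^\star+o(\xi+\eta)$, and
\begin{equation}
 \frac1{s_n}-\frac1{t_n}=-\frac2{23}\,\frac{\Delta^\star}{(s^\star)^2}+o(\xi+\eta).
\label{eq:shift}
\end{equation}
Now
\begin{equation*}
 \Delta^\star=23\int(1-\mathrm e^{-s^\star x})\,\mathrm d\mu'+\int(\mathrm e^{s^\star u}-1)\,\mathrm d\mu'',
\end{equation*}
and $\re\mathrm e^{s^\star u}=\psi(u)+\frac{\sigma^\star}{2\pi}\varphi(u)$. So Lemma \ref{lem:estimates} iii) and $|s^\star|<9$ yield
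\begin{equation*}
 \im\Delta^\star\geq69\,\xi+\eta,\qquad \re\Delta^\star\leq207\,\xi+\eta\leq3\im\Delta^\star .
\end{equation*}
The real part of $(s^\star)^2$ lies in $(-1,0)$, and its imaginary part exceeds $78$. Thus
\begin{equation*}
 |s^\star|^4\,\re\frac{\Delta^\star}{(s^\star)^2}\geq75\im\Delta^\star\geq75\,(\xi+\eta).
\end{equation*}
If $\xi+\eta>0$ and $n$ is large, then \eqref{eq:shift} gives $\re(1/s_n)<\re(1/t_n)$. If $\xi+\eta=0$, then $\mu_n=\mu^\star$ and $s_n=t_n$. In neither case is $(s_n,\mu_n)$ a counterexample, and \eqref{eq:claim} is proved.

Next suppose that ii) is false. By \eqref{eq:rescale} and (b) there is a sequence of polytopes $P$ with $n\to\infty$ and $\mu_P\to\mu$, such that $F(s,\mu)=0$ for some $s$ with $-s\in D$ and $\im s\leq0$. We write $e=\deg(P)$ and $V=d!\,\vol(P)$, and we may assume $e/n\to\vartheta$. Here $\vartheta>0$, since otherwise $\mu=\delta_{1/2}$, whose transform has no zeros. The reflected measures
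\begin{equation*}
 \nu_P=\frac1V\sum_{j=0}^e\sa_j\,\delta_{\frac je-\frac12}
\end{equation*}
are dominant by the second inequality in \eqref{eq:HS}, and we may assume $\nu_P\to\nu$. Then
\begin{equation*}
 0=F(s,\mu)=\mathrm e^{s(1-\vartheta)/2}\,F(-\vartheta s,\nu),\qquad -\vartheta s\in D .
\end{equation*}
Proposition \ref{prop:zeros} i) gives $6<\vartheta\,|\im s|\leq\vartheta\rho$, and so $\vartheta>0.954$. Hence the number $k=n-e+\lfloor e/20\rfloor$ eventually satisfies $2k<e/5$ and $3k<n$.

If $\sA_{2k}<\frac32\,\sA_k$, then Lemma \ref{lem:gap} would give $\sa_j=0$ for all $j\geq n-k$, although $e\geq n-k$. So $\sA_k\leq\frac23\,\sA_{2k}$, and both inequalities in \eqref{eq:HS} lead to
\begin{equation*}
\begin{split}
 V\nu_P((0.45,\,0.5])&\leq\sum_{j\geq n-k}\sa_j\leq\sA_k\leq\tfrac23\,\sA_{2k}\\
 &\leq\tfrac23\sum_{j\geq e-2k}\sa_j\leq\tfrac23\,V\nu_P([0.3,\,0.5]).
\end{split}
\end{equation*}
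Thus $\nu_P\in\cA$, and then $\nu\in\cA$. This contradicts Proposition \ref{prop:zeros} ii).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:strip} and \ref{cor:stability}]
The upper bound in Corollary \ref{cor:strip} is contained in Theorem \ref{thm:main}. For $P=T^{(24)}_d$ and either parity of $d$, \eqref{eq:limit} gives $F_n(s,\mu_P)=F(s,\mu^\star)+O(1/n)$ near $s^\star$. So this function has a zero $s^\star+O(1/n)$, and $\LE_P$ has a root of real part $c\,d^2+O(d)$.

In Corollary \ref{cor:stability}, the condition is sufficient by (a) and Theorem \ref{thm:main}. It is necessary by (b), Lemma \ref{lem:class} and Proposition \ref{prop:zeros}.
\end{proof}

For Example \ref{ex:left} we use the extended binary Hamming code of length $8$. It has one word of weight $0$, fourteen of weight $4$ and one of weight $8$. We repeat each coordinate $k=\lfloor n/8\rfloor$ times and append zeros, which gives a linear code $H\subset\{0,1\}^n$. Let $P=\conv\{e_1,\dots,e_n\}$, taken with respect to the lattice $\Z^n+\frac12H$, on which the coordinate sum is integral. The lattice points in $[0,1)^n$ are those of $\frac12H$, and so $h^\star_P=1+14\,t^{2k}+t^{4k}$. Hence $\mu_P\to\mu=\frac1{16}(\delta_{1/2}+14\,\delta_{1/4}+\delta_0)$, and
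\begin{equation*}
 F(s,\mu)=\tfrac18\,\mathrm e^{s/4}\,\big(7+\cosh(s/4)\big).
\end{equation*}
This vanishes at $s=-4\log(7+\sqrt{48})+4\pi\ii$, where $\re(1/s)=-0.0391\ldots$. Now (a) gives the assertion.

Finally, we justify the two comparisons made in the introduction. For $m>1$, the transform of $\delta_{1/2}+m\,\delta_0$ vanishes at $s=2\log m+2\pi\ii$, and for $m=\mathrm e^\pi$ this point has $\re(1/s)=\frac1{4\pi}$. For an arbitrary probability measure on $X$, all zeros of $F$ satisfy $|\tau|\geq\pi$, and thus $|\re(1/s)|\leq\frac1{2\pi}$. Equality is attained at $s=\pi+\pi\ii$ by the limit measure of $\binom{z+d}d+\mathrm e^\pi\binom zd$. So by (a) and (b), the optimal bound for arbitrary non-negative coefficients in \eqref{eq:expand} is $(\frac1{2\pi}+o(1))\,d^2$.

\end{document}
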